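\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\title[General linear matrices have maximal rank]{General matrices of linear forms have maximal rank in every degree}
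\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Hilbert function of the cokernel of a general $a\times b$ matrix of linear forms in $n+1$ variables, for all $a$, $b$ and $n$ and in every characteristic. This solves Fr\"oberg's problem for linearly presented modules. When $b\ge a+n$, the matrix has maximal rank in every degree. Consequently, the general Steiner bundle of any rank at least $n$ on $\PP^n$ has natural cohomology, and general overdetermined bilinear systems have the semiregularity property conjectured by Baena, Cabarcas and Verbel. We also find all Betti tables of pure resolutions of type $(0,1,t+1,\ldots,t+n)$. For entries of higher and mixed degrees, we prove maximal rank for all sufficiently large matrices with $b/a$ bounded away from one. In characteristic zero we show that the minimal resolutions of their cokernels have no ghost terms. The linear case is proved by realizing the kernel and cokernel of a suitable matrix as the cohomology of semistable bundles on an elliptic curve.
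\end{abstract}

\maketitle

\section{Introduction}

Fr\"oberg conjectured a formula for the Hilbert function of an ideal generated by general forms \cite{Froberg}. One can ask the same question for the module presented by a general matrix of forms. For ideals the case of linear forms is trivial, but for modules it is already a maximal rank problem with four unbounded parameters: the two sizes of the matrix, the number of variables and the degree. The main purpose of this paper is to solve that problem.

We work over an algebraically closed field $k$ of arbitrary characteristic. Let $S=k[x_0,\ldots,x_n]$ with $n\ge1$.

\begin{definition}
Let $\varphi:G\to F$ be a homomorphism of degree zero between finitely generated graded free $S$-modules. We say that $\varphi$ has \defi{maximal rank in degree $t$} if $\varphi_t:G_t\to F_t$ is injective or surjective. A finitely generated graded module $M$ has \defi{no ghost terms} if for each $j$ there is at most one $i$ with $\beta_{i,j}(M)=\dim\Tor_i^S(M,k)_j\ne0$.
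\end{definition}

A general linear matrix $\varphi:S(-1)^b\to S^a$ arises in several settings. If $b\ge a+n$, it defines a surjection of sheaves on $\PP^n$. The kernel of this surjection is a \defi{kernel bundle}, and its dual is a \defi{Steiner bundle}. The ranks of the maps $\varphi_t$ determine the cohomology of all their twists. The columns of $\varphi$ can also be read as $b$ bilinear forms in $x_0,\ldots,x_n$ and $a$ further variables. Then $\varphi_t$ is the Macaulay matrix obtained by multiplying these forms by monomials in the $x_i$, and its rank governs the cost of solving the system by linearization. In this language, Baena, Cabarcas and Verbel conjectured that the ranks are maximal for general overdetermined systems \cite{BCV}.

For ideals, classical cases of Fr\"oberg's conjecture include two variables \cite{Froberg}, three variables \cite{Anick} and the first nontrivial degree \cite{HL}; see also \cite{Nenashev}. For linear matrices with $b\le a+n$, the Buchsbaum--Rim complex gives the answer. The Hilbert series of bilinear systems that are not overdetermined is computed in \cite{FSS}. For larger $b$, the study of general kernel bundles goes back at least to Ellia and Hirschowitz \cite{EH}. The result closest to ours is due to Coskun, Huizenga and Smith \cite[Corollary~2.8]{CHS}. They fix $n$, the degree $t$ and a common degree for the entries, and prove that $\varphi_t$ has maximal rank once $a+b$ is large enough in terms of these data.

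Our main theorem removes every largeness assumption in the linear case.

\begin{theorem}\label{thm-main}
Let $a\ge1$ and $b\ge a+n$. A general homomorphism $\varphi:S(-1)^b\to S^a$ has maximal rank in every degree. Equivalently, $M=\coker\varphi$ satisfies
\[
 \dim M_t=\max\left\{0,\ a\binom{t+n}{n}-b\binom{t+n-1}{n}\right\}\qquad(t\ge0).
\]
\end{theorem}

\begin{remark}\label{rem-sharp}
The remaining values of $b$ are classical. If $b\le a$, a general $\varphi$ is injective. If $a<b<a+n$, its cokernel is resolved by the Buchsbaum--Rim complex, and Lemma~\ref{lem-BR} gives the Hilbert series. In that range the kernel and the cokernel are both nonzero in all large degrees, so the bound $b\ge a+n$ is sharp. Thus Theorem~\ref{thm-main} completes the determination of the Hilbert function of a general linearly presented module.
\end{remark}

Put $r=b-a$. For $t\ge1$ we have $t\dim S_t=(t+n)\dim S_{t-1}$, and hence
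\begin{equation}\label{eq-count}
 a\dim S_t-b\dim S_{t-1}=\frac{an-rt}{t}\,\dim S_{t-1}.
\end{equation}
So the theorem says that $\varphi_t$ is injective for $rt\le an$ and surjective for $rt\ge an$. The cokernel first vanishes in degree $\lceil an/r\rceil$, and the first syzygy among the columns has degree $\lfloor an/r\rfloor+1$. For bilinear systems, this is the behavior predicted in \cite{BCV}.

Recall that a sheaf on $\PP^n$ has \defi{natural cohomology} if each of its twists has at most one nonzero cohomology group.

\begin{corollary}\label{cor-natural}
Let $n\ge2$. General kernel bundles and general Steiner bundles of any rank $r\ge n$ on $\PP^n$ have natural cohomology.
\end{corollary}

\begin{proof}
Let $E$ be the kernel of $\varphi:\OO_{\PP^n}(-1)^b\to\OO_{\PP^n}^a$. Then $H^0(E(t))=\ker\varphi_t$ and $H^1(E(t))=\coker\varphi_t$. At most one of these is nonzero, and both vanish for $t<0$. The groups $H^i(E(t))$ vanish for $1<i<n$, and $H^n(E(t))=0$ for $t\ge0$. The statement for $E^\vee$ follows by Serre duality.
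\end{proof}

Eisenbud, Fl{\o}ystad and Weyman conjectured that all sufficiently large integral points on the ray of a pure Betti table are realized by modules \cite{EFW}. For the following rays we can list the realized points exactly.

\begin{corollary}\label{cor-pure}
Let $a,b,t\ge1$. There is an $S$-module of finite length with a pure resolution of type $(0,1,t+1,\ldots,t+n)$ and with $(\beta_0,\beta_1)=(a,b)$ if and only if
\[
 (b-a)t=an\qquad\text{and}\qquad b-a\ge n.
\]
\end{corollary}

\begin{proof}
Such a module has regularity $t-1$, so it vanishes in degree $t$. Its presentation has no syzygy in degree $t$. Thus $\varphi_t$ is bijective, and $(b-a)t=an$ by \eqref{eq-count}. The maximal minors of $\varphi$ generate an ideal of height $n+1$, and this height is at most $b-a+1$.

Conversely, suppose the two conditions hold and take $\varphi$ general. By Theorem~\ref{thm-main}, $\varphi_t$ is bijective. Since $M_t=0$, the group $\Tor_i(M,k)$ lies in degrees at most $i+t-1$. Since $\ker\varphi$ vanishes in degrees at most $t$, it lies in degrees at least $i+t-1$ when $i\ge2$.
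\end{proof}

For example, when $n=t=2$ the vector $m(1,2,2,1)$ is realized in degrees $(0,1,3,4)$ exactly when $m\ge2$.

Multiplying linear matrices gives a nearly sharp result for entries of any one degree.

\begin{corollary}\label{cor-degree-d}
Let $a\ge t\ge d\ge1$. A general homomorphism $S(-d)^b\to S^a$ has maximal rank in degree $t$ whenever
\[
 \bigl|\,a\dim S_t-b\dim S_{t-d}\,\bigr|\ \ge\ (d-1)\dim S_t .
\]
\end{corollary}

For large matrices that are not close to square, we can allow mixed degrees and also compute the whole minimal resolution.

\begin{theorem}\label{thm-large}
Fix $n\ge 1$, $D\ge1$ and $\varepsilon>0$. There is an explicit integer $A$ with the following property. Let
\[
 F=\bigoplus_{j=1}^aS(-d_j),\qquad G=\bigoplus_{i=1}^bS(-e_i),\qquad 0\le d_j<e_i\le D\quad\text{for all } i,j,
\]
where $a\ge A$ and $b\ge(1+\varepsilon)a$, and let $\varphi:G\to F$ be general.
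\begin{enumerate}
\item The map $\varphi$ has maximal rank in every degree.
\item If $\operatorname{char}k=0$, then $\coker\varphi$ has no ghost terms.
\end{enumerate}
\end{theorem}

When all the $d_j$ are equal and all the $e_i$ are equal, part~(1) in characteristic zero follows from \cite[Corollary~2.8]{CHS}. Part~(2) is the analogue for modules of the minimal resolution conjecture for points \cite{Lorenzini}, which has counterexamples \cite{EPSW}. Both parts fail for some small matrices.

\begin{example}
Take $n=3$. Two general quadrics give a map $S(-2)^2\to S$. In degree four it goes from a space of dimension $20$ to one of dimension $35$, and it kills the Koszul syzygy. So part~(1) needs a lower bound on $a$.

Part~(2) needs one even for linear matrices. The cokernel $M$ of a general $2\times7$ linear matrix has Hilbert function $(2,1)$. After a change of coordinates, $x_2$ and $x_3$ annihilate $M$, and $M$ is a shift of the dual of $k[x_0,x_1]/(x_0,x_1)^2$. Over $k[x_0,x_1]$ its Betti numbers are $\beta_{0,0}=2$, $\beta_{1,1}=3$ and $\beta_{2,3}=1$. Tensoring with the Koszul complex on $x_2,x_3$ gives $\beta_{2,3}=1$ and $\beta_{3,3}=3$ over $S$.
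\end{example}

Our results do not prove Fr\"oberg's original conjecture, which is the case $a=1$. For large $a$, they leave the following range undecided.

\begin{problem}
Fix $n$ and $d\ge2$. Does a general map $S(-d)^b\to S^a$ have maximal rank in every degree for all sufficiently large $a$ and all $b\ge a+n+1$?
\end{problem}

\subsection*{The strategy of the proof}
Maximal rank is an open condition, so for Theorem~\ref{thm-main} we need one good matrix for each $(a,b,n)$. We take it from a multiplication map on a curve. Let $Q$ be a bundle of rank $n$ and degree $r$ generated by $n+1$ sections, and let $N$ be a line bundle of positive degree. These data give a linear matrix whose kernel and cokernel in degree $t$ are the two cohomology groups of $\Sym^tQ\otimes N^{-1}$ (Proposition~\ref{prop-matrix}). Matrices of this kind were introduced by Schwarzenberger on $\PP^1$ \cite{Schwarzenberger} and studied on arbitrary varieties by Arrondo \cite{Arrondo}. Related direct image constructions give pure resolutions \cite{ES}.

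On $\PP^1$ the bundle $Q$ can be semistable only when $n$ divides $r$. On a curve of genus $g\geq 2$, semistability does not determine the cohomology of a bundle whose slope is between $0$ and $2g-2$. Neither difficulty occurs in genus one. There we can take $Q$ semistable for every $r>n$, and the cohomology is decided by the sign of $rt/n-a$. By \eqref{eq-count}, this is exactly the sign that compares the dimensions of the source and target of $\varphi_t$.

For Theorem~\ref{thm-large} we adapt the method of Coskun, Huizenga and Smith \cite[Theorems~2.3 and~2.6]{CHS}, which deduces maximal rank from the stability of a Kronecker module. We extend it to several summands (Proposition~\ref{prop-block}). We then express each remaining Betti number as the dimension of the kernel or cokernel of a map between sums of hook Schur functors (Lemma~\ref{lem-tor}), and apply the same criterion to these maps.

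\section{Setup and preliminaries}\label{sec-prelim}

We first recall the classical range of the problem and the facts about elliptic curves that we need.

\begin{notation}
Put $V=S_1$, so that $S_t=\Sym^tV$. A property holds for a \defi{general} homomorphism $G\to F$ if it holds on a nonempty Zariski open subset of the vector space of homomorphisms of degree zero.
\end{notation}

\begin{lemma}\label{lem-open}
Let $b>a$. If one homomorphism $S(-1)^b\to S^a$ has maximal rank in every degree, then so does a general one.
\end{lemma}

\begin{proof}
Choose $t_0\ge an/(b-a)$. Maximal rank in the finitely many degrees $t\le t_0$ is an open condition, and by \eqref{eq-count} it makes $\varphi_{t_0}$ surjective. The cokernel is generated in degree zero, so it then vanishes in all degrees $t\ge t_0$.
\end{proof}

\begin{lemma}\label{lem-BR}
Let $b=a+r$ with $1\le r\le n$, and let $\varphi:S(-1)^b\to S^a$ be general. The Hilbert series of $\coker\varphi$ is
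\[
 \frac{1}{(1-z)^{n+1}}\left(a-bz+\sum_{i=0}^{r-1}(-1)^i\binom{b}{a+1+i}\binom{a-1+i}{i}z^{a+1+i}\right).
\]
If $r=n$, then $\varphi$ has maximal rank in every degree.
\end{lemma}

\begin{proof}
Consider the band matrix whose rows are the successive shifts of $(x_0,\ldots,x_r)$. It drops rank exactly where $x_0=\cdots=x_r=0$. Hence the maximal minors of a general $\varphi$ generate an ideal of the largest possible height $r+1$, and the Buchsbaum--Rim complex resolves $\coker\varphi$ \cite[Theorem~A2.10]{Eisenbud}. For $0\le i\le r-1$, its term in homological degree $i+2$ is generated in degree $a+1+i$ and has rank $\binom{b}{a+1+i}\binom{a-1+i}{i}$. This gives the formula.

In particular, $\varphi_t$ is injective for $t\le a$. If $r=n$, then $\varphi_a$ is bijective by \eqref{eq-count}, so $\varphi_t$ is surjective for $t\ge a$.
\end{proof}

The slope of a vector bundle $E$ on a curve is $\mu(E)=\deg E/\operatorname{rk}E$.

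\begin{lemma}\label{lem-elliptic}
Let $C$ be an elliptic curve over $k$.
\begin{enumerate}
\item There are semistable bundles of every positive rank and every degree on $C$.
\item Let $E$ be semistable. If $\mu(E)<0$, then $H^0(E)=0$. If $\mu(E)>0$, then $H^1(E)=0$. If $\mu(E)>1$, then $E$ is globally generated.
\item If $E$ is semistable, then $\Sym^tE$ is semistable of slope $t\mu(E)$ for every $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion of (2) follows from the definition of semistability, and the second from Serre duality, since $\omega_C\cong\OO_C$. Applying the second to $E(-x)$ for each $x\in C$ gives the third.

Indecomposable bundles of every rank and degree exist by Atiyah's classification \cite[Theorem~7]{Atiyah}. If $E'$ and $E''$ are semistable and $\mu(E')>\mu(E'')$, then $\operatorname{Ext}^1(E'',E')\cong\Hom(E',E'')^\vee=0$. So Harder--Narasimhan filtrations split, and indecomposable bundles are semistable. This proves (1).

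For (3), we first show that $E^{\otimes t}$ is semistable. In characteristic zero this is the tensor product theorem \cite[Theorem~3.1.4]{HuybrechtsLehn}. In positive characteristic, a tensor product of bundles all of whose Frobenius pullbacks are semistable is semistable \cite[Theorem~3.23]{RR}. On $C$, Frobenius pullback preserves semistability by the following standard argument. Let $E'$ be the maximal destabilizing subbundle of $\mathrm{Fr}^*E$. The canonical connection induces an $\OO_C$-linear map $E'\to(\mathrm{Fr}^*E/E')\otimes\omega_C$, which vanishes because $\omega_C$ is trivial. By Cartier descent $E'$ is pulled back from a subbundle of $E$, so it cannot have slope greater than $\mu(\mathrm{Fr}^*E)$.

The bundle $\Sym^tE$ is a quotient of $E^{\otimes t}$ and has the same slope $t\mu(E)$. Every quotient of $\Sym^tE$ therefore has slope at least $t\mu(E)$, as required.
\end{proof}

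\section{Constructing a linear matrix from an elliptic curve}\label{sec-elliptic}

In this section we prove Theorem~\ref{thm-main} and Corollary~\ref{cor-degree-d}. Fix an elliptic curve $C$ over $k$ and integers $a\ge1$ and $r\ge n+1$. Put $b=a+r$.

\subsection{The bundle and the matrix}

\begin{lemma}\label{lem-Q}
There is an exact sequence of vector bundles
\begin{equation}\label{eq-euler}
 0\longrightarrow L^{-1}\xrightarrow{\ \ell\ }V\otimes\OO_C\longrightarrow Q\longrightarrow0
\end{equation}
in which $L$ is a line bundle of degree $r$ and $Q$ is semistable of rank $n$ and degree $r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-elliptic}, there is a semistable bundle $Q$ of rank $n$ and degree $r$. It is globally generated because $r/n>1$. For $x\in C$, the evaluation map $\Hom(V,H^0(Q))\to\Hom(V,Q|_x)$ is thus a surjective linear map. Among $n\times(n+1)$ matrices, those of rank less than $n$ have codimension two. Since $C$ has dimension one, a general map $V\otimes\OO_C\to Q$ is surjective at every point. Its kernel is the line bundle $(\det Q)^{-1}$.
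\end{proof}

\begin{definition}\label{def-matrix}
Write $\ell=\sum_{i=0}^nx_i\otimes s_i$ with $s_i\in H^0(L)$. Let $N$ be a line bundle of degree $a$. By Riemann--Roch,
\[
 h^1(N^{-1})=a\qquad\text{and}\qquad h^1(L^{-1}\otimes N^{-1})=b.
\]
Let $A_i:H^1(L^{-1}\otimes N^{-1})\to H^1(N^{-1})$ be multiplication by $s_i$. We define
\[
 \varphi_N=\sum_{i=0}^nx_i\otimes A_i:\ S(-1)\otimes H^1(L^{-1}\otimes N^{-1})\longrightarrow S\otimes H^1(N^{-1}).
\]
After a choice of bases, this is an $a\times b$ matrix of linear forms.
\end{definition}

\begin{proposition}\label{prop-matrix}
For every $t\ge0$,
\[
 \ker(\varphi_N)_t\cong H^0(C,\Sym^tQ\otimes N^{-1}),\qquad
 \coker(\varphi_N)_t\cong H^1(C,\Sym^tQ\otimes N^{-1}).
\]
\end{proposition}

\begin{proof}
Locally on $C$, the linear form $\ell$ is part of a basis of $V\otimes\OO_C$. It is therefore a nonzerodivisor in $S\otimes\OO_C$, and the quotient by it is the symmetric algebra of $Q$. In degree $t$ we obtain the exact sequence
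\[
 0\longrightarrow S_{t-1}\otimes L^{-1}\xrightarrow{\ \ell\ }S_t\otimes\OO_C\longrightarrow\Sym^tQ\longrightarrow0.
\]
Tensor it with $N^{-1}$ and take cohomology. Since $H^0(N^{-1})=0$, the result is
\begin{multline*}
 0\to H^0(\Sym^tQ\otimes N^{-1})\to S_{t-1}\otimes H^1(L^{-1}\otimes N^{-1})\\
 \to S_t\otimes H^1(N^{-1})\to H^1(\Sym^tQ\otimes N^{-1})\to0.
\end{multline*}
The middle map is induced by $\sum_i x_i\otimes s_i$, so it is $(\varphi_N)_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The case $r=n$ is Lemma~\ref{lem-BR}, so assume $r\ge n+1$. By Lemma~\ref{lem-elliptic}(3), the bundle $\Sym^tQ\otimes N^{-1}$ is semistable of slope $rt/n-a$. By Lemma~\ref{lem-elliptic}(2) and Proposition~\ref{prop-matrix}, the map $(\varphi_N)_t$ is injective if $rt<an$ and surjective if $rt>an$. This holds for every $N$ of degree $a$.

At most one integer $t$ satisfies $rt=an$. If there is one, then $\Sym^tQ$ is semistable of slope $a$. A nonzero map $N\to\Sym^tQ$ exhibits $N$ as one of its Jordan--H\"older factors. There are finitely many such factors and infinitely many line bundles of degree $a$. Hence we can choose $N$ with $H^0(\Sym^tQ\otimes N^{-1})=0$. For this choice, $\varphi_N$ has maximal rank in every degree. The theorem follows from Lemma~\ref{lem-open}.
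\end{proof}

\subsection{Entries of higher degree}

\begin{proof}[Proof of Corollary~\ref{cor-degree-d}]
For $1\le i\le d$, put
\[
 \lambda_i=\frac{\dim S_{t-i+1}}{\dim S_{t-i}}=1+\frac{n}{t-i+1},\qquad
 \Lambda=\lambda_1\cdots\lambda_d=\frac{\dim S_t}{\dim S_{t-d}}.
\]
The hypothesis says that $b\ge\Lambda(a+d-1)$ or $b\le\Lambda(a-d+1)$. In each case it suffices to find one matrix of maximal rank in degree $t$.

In the first case, set $a_0=a$ and $a_i=\lceil\lambda_ia_{i-1}\rceil$. Since $a_{i-1}\ge a\ge t$, we have $a_i-a_{i-1}\ge n$. By Theorem~\ref{thm-main}, a general linear map
\[
 \psi_i:S(-i)^{a_i}\longrightarrow S(-i+1)^{a_{i-1}}
\]
is surjective in degree $t$. The same is then true of the product $\psi_1\cdots\psi_d$. Induction gives $a_i\le\lambda_1\cdots\lambda_i(a+i)$. Hence $b\ge\lambda_da_{d-1}$, and so $b\ge a_d$. Adding $b-a_d$ zero columns to the product gives the required matrix.

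In the second case, set $a_0=a$ and $a_i=\lfloor\lambda_ia_{i-1}\rfloor$. Again $a_i-a_{i-1}\ge n$, and now each general $\psi_i$ is injective in degree $t$. Induction gives $a_i\ge\lambda_1\cdots\lambda_i(a-i)$. Hence $b\le\lambda_da_{d-1}$, and so $b\le a_d$. Any $b$ columns of the product give the required matrix.
\end{proof}

\section{Maximal rank for large block matrices}\label{sec-block}

We now prepare the proof of Theorem~\ref{thm-large}. This section and the next do not use \S\ref{sec-elliptic}.

\begin{definition}
Let $U$ and $U'$ be nonzero finite-dimensional vector spaces, and let $B$ be a vector space with a linear map to $\Hom(U,U')$. For a subspace $W\subseteq U$, write $BW$ for the span of the images of $W$ under the elements of $B$. We say that $B$ is \defi{expanding} if $BU=U'$ and
\[
 \frac{\dim BW}{\dim U'}>\frac{\dim W}{\dim U}\qquad\text{for all } 0\ne W\subsetneq U.
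\]
This is the stability of the Kronecker module $B\otimes U\to U'$ in the sense of King \cite{King}.
\end{definition}

\subsection{A criterion for maximal rank}

\begin{lemma}\label{lem-transpose}
If $B$ is expanding, then so is the transposed space $B^{T}$ of maps $U'^\vee\to U^\vee$.
\end{lemma}

\begin{proof}
Let $0\ne Y\subseteq U'^\vee$ and put $W=(B^{T}Y)^\perp$. Then $BW\subseteq Y^\perp\ne U'$, so $W\ne U$. If $W=0$, then $B^TY=U^\vee$, which is all we need. Otherwise
\[
 1-\frac{\dim B^TY}{\dim U}=\frac{\dim W}{\dim U}<\frac{\dim BW}{\dim U'}\le1-\frac{\dim Y}{\dim U'}.
\]
This is impossible for $Y=U'^\vee$, and it is the required inequality for proper $Y$.
\end{proof}

\begin{proposition}\label{prop-block}
Let $(U_i)_{i\in I}$ and $(U'_j)_{j\in J}$ be nonzero vector spaces of dimension at most $u$, where $|I|,|J|\le D$. For each pair $(i,j)$, let $B_{ji}$ be an expanding space of maps $U_i\to U'_j$. Let $a_j$ and $b_i$ be nonnegative integers with $\sum_ja_j\ge Du^4$. Then a general element of
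\[
 \mathcal B=\bigoplus_{i,j}B_{ji}\otimes\Mat_{a_j\times b_i}(k)
\]
defines a map $\bigoplus_iU_i^{b_i}\to\bigoplus_j(U'_j)^{a_j}$ of maximal rank.
\end{proposition}

\begin{proof}
Write $u_i=\dim U_i$, $u'_j=\dim U'_j$ and $a=\sum_ja_j$. We first prove that a general map is injective under the assumptions
\begin{equation}\label{eq-inj}
 \sum_ib_iu_i\le\sum_ja_ju'_j\qquad\text{and}\qquad a\ge Du^3.
\end{equation}
Let $v=(v_i)$ be a nonzero vector in the source. Let $W_i\subseteq U_i$ be the span of the $b_i$ components of $v_i$, and put $w_i=\dim W_i$. The vectors with given $(w_i)$ form a locally closed set $\Sigma$ of dimension $\sum_iw_i(b_i+u_i-w_i)$. The linear map $\psi\mapsto\psi(v)$ on $\mathcal B$ has image $\bigoplus_j(\sum_iB_{ji}W_i)^{a_j}$. So the condition $\psi(v)=0$ has codimension
\[
 c(v)=\sum_ja_j\dim\Bigl(\sum_iB_{ji}W_i\Bigr).
\]

We claim that $c(v)\ge\dim\Sigma$. Let $\theta=\max_iw_i/u_i$, attained at $i=i_0$. If $\theta=1$, then $c(v)$ is the dimension of the target. This is at least the dimension of the source, which contains $\Sigma$. If $\theta<1$, then $\dim B_{ji_0}W_{i_0}>\theta u'_j$ for all $j$. Both sides lie in $u_{i_0}^{-1}\mathbb Z$, so they differ by at least $1/u$. By \eqref{eq-inj},
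\[
 c(v)\ge\theta\sum_ja_ju'_j+\frac au\ge\sum_ib_iw_i+Du^2\ge\dim\Sigma.
\]
This proves the claim.

It follows that $\{(\psi,v)\in\mathcal B\times\Sigma:\psi(v)=0\}$ has dimension at most $\dim\mathcal B$. Its nonempty fibers over $\mathcal B$ are stable under scaling $v$, so they have positive dimension. Its image in $\mathcal B$ is therefore not dense. There are finitely many sets $\Sigma$, so a general $\psi$ is injective.

If instead $\sum_ib_iu_i\ge\sum_ja_ju'_j$, then $\sum_ib_i\ge a/u\ge Du^3$. By Lemma~\ref{lem-transpose}, the case just proved applies to the transposed maps. Hence a general $\psi$ is surjective.
\end{proof}

\subsection{Expansion of multiplication maps}

The first statement is a weak form of Macaulay's theorem and holds in every characteristic.

\begin{lemma}\label{lem-symexpand}
For $m\ge0$ and $c\ge1$, the space $S_c$ of multiplication maps $S_m\to S_{m+c}$ is expanding.
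\end{lemma}

\begin{proof}
By iteration it suffices to treat $c=1$. Let $0\ne W\subsetneq S_m$, and let $P$ be its set of initial monomials for some monomial order. The set $P'=\{x_i\nu:\nu\in P,\ 0\le i\le n\}$ consists of initial monomials of $S_1W$. Give the pair $(\nu,i)$ a weight equal to the exponent of $x_i$ in $x_i\nu$. The pairs with fixed $\nu\in P$ have total weight $m+n+1$. The pairs with a fixed product $x_i\nu\in P'$ have total weight at most $m+1$. Thus
\[
 (m+n+1)|P|\le(m+1)|P'|.
\]
Equality would force $P$ to contain $x_i\nu/x_j$ whenever it contains $\nu$ and $x_j$ divides $\nu$. Then $P$ would contain every monomial of degree $m$. So the inequality is strict. Since $\dim S_{m+1}/\dim S_m=(m+n+1)/(m+1)$, the lemma follows.
\end{proof}

\begin{notation}\label{not-Z}
For $p\ge1$, let
\[
 Z_p=\coker\Bigl(\textstyle\bigwedge^{p+1}V\otimes S(-1)\longrightarrow\bigwedge^pV\otimes S\Bigr)
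\]
be the cokernel of the Koszul differential. It is generated in degree zero, and it vanishes for $p>n+1$. In characteristic zero, for $1\le p\le n+1$ and $m\ge0$, the space $(Z_p)_m$ is the Schur functor of $V$ for the hook $(m+1,1^{p-1})$. In particular, it is an irreducible representation of $\SL(V)$.
\end{notation}

\begin{lemma}\label{lem-hookexpand}
Suppose $\operatorname{char}k=0$. For $1\le p\le n+1$, $m\ge0$ and $c\ge1$, the space $S_c$ of multiplication maps $(Z_p)_m\to(Z_p)_{m+c}$ is expanding.
\end{lemma}

\begin{proof}
Put $U=(Z_p)_m$, $U'=(Z_p)_{m+c}$ and $B=S_c$. Then $BU=U'$. Let $K$ be the Kronecker module $B\otimes U\to U'$.

{\bf Step 1.} We show that $K$ is semistable, using the largest subspace of maximal defect as in \cite[proof of Proposition~5.7]{CN}. The function
\[
 \delta(W)=\dim W\dim U'-\dim BW\dim U
\]
satisfies $\delta(W_1)+\delta(W_2)\le\delta(W_1+W_2)+\delta(W_1\cap W_2)$. So the subspaces maximizing $\delta$ are closed under sums, and there is a largest one. It is $\SL(V)$-invariant, hence equal to $0$ or $U$. In both cases the maximum of $\delta$ is zero.

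{\bf Step 2.} Semistable Kronecker modules with dimension vector proportional to that of $K$ form an abelian category of finite length, whose simple objects are the stable modules \cite{King}. The group $\SL(V)$ permutes the simple subobjects of $K$. Their sum is invariant and nonzero, so it is all of $K$. The group also permutes the finitely many isotypic components. It has no proper subgroup of finite index, so it preserves each of them, and there is only one. Thus $K\cong K_0^{\oplus e}$ with $K_0$ stable, and $\End(K)\cong\Mat_{e\times e}(k)$.

{\bf Step 3.} We show that $e=1$. Conjugation on $\End(K)$ gives a homomorphism $\SL(V)\to\operatorname{PGL}_e$. Since $\SL(V)$ is simply connected, it lifts to a representation $R$ of dimension $e$. We obtain equivariant decompositions $U=U_0\otimes R$ and $U'=U'_0\otimes R$, and $B$ acts through an equivariant map $B\to\Hom(U_0,U'_0)$.

A tensor product of two nontrivial irreducible representations of $\SL(V)$ is reducible. Indeed, the endomorphism space of each factor contains the trivial and the adjoint representation, so the product has two independent invariant endomorphisms. If $e>1$, it follows that $U_0$ and $U'_0$ are trivial of dimension one. The map $B\to\Hom(U_0,U'_0)$ is then zero, because $S_c$ is irreducible and nontrivial. This contradicts $BU=U'$. Hence $K$ is stable.
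\end{proof}

\section{The minimal resolution of a large general presentation}\label{sec-betti}

The next lemma reduces the Betti numbers of a cokernel with the expected Hilbert function to a second maximal rank problem.

\begin{lemma}\label{lem-tor}
Let $\varphi:G\to F$ be a map of graded free modules with entries of positive degree, and let $M=\coker\varphi$. Suppose that $\varphi_t$ is injective for $t\le s$ and surjective for $t>s$.
\begin{enumerate}
\item If $j\le s$, then $\Tor_0(M,k)_j=(F\otimes k)_j$ and $\Tor_1(M,k)_j=(G\otimes k)_j$, and $\Tor_i(M,k)_j=0$ for $i\ge2$.
\item If $j=s+p$ with $p\ge1$, there is an exact sequence
\[
 0\to\Tor_{p+1}(M,k)_j\to(Z_p\otimes_SG)_s\xrightarrow{\ 1\otimes\varphi\ }(Z_p\otimes_SF)_s\to\Tor_p(M,k)_j\to0,
\]
and $\Tor_i(M,k)_j=0$ for $i\ne p,p+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a graded module $T$, let $\mathcal K(T)$ be the degree $j$ strand of its Koszul complex, with terms $\bigwedge^iV\otimes T_{j-i}$. Its homology is $\Tor_\bullet(T,k)_j$. Let $\mathcal K'(T)$ be the quotient complex formed by the terms with $j-i\le s$. The hypothesis gives $\mathcal K'(M)=\mathcal K(M)$ and an exact sequence of complexes
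\[
 0\longrightarrow\mathcal K'(G)\longrightarrow\mathcal K'(F)\longrightarrow\mathcal K(M)\longrightarrow0.
\]
Suppose that $T$ is free. If $j\le s$, then $\mathcal K'(T)=\mathcal K(T)$, and its only homology is $(T\otimes k)_j$ at $i=0$. Since $\varphi\otimes k=0$, the long exact homology sequence gives (1). If $j=s+p$ with $p\ge1$, then $\mathcal K'(T)$ consists of the terms with $i\ge p$. Its only homology is $(Z_p\otimes_ST)_s$ at $i=p$, and the long exact sequence gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-large}]
Choose $t_0>D$ with $(1+\varepsilon)\dim S_{t_0-D}\ge\dim S_{t_0}$, and set
\[
 u=2^{n+1}\dim S_{t_0},\qquad A=Du^4.
\]
The spaces $S_m$ and $(Z_p)_m$ with $m\le t_0$ have dimension at most $u$. Group the summands of $F$ and of $G$ by degree. Each module has at most $D$ groups.

Let $t\le t_0$. If $G_t=0$, then $\varphi_t$ is injective. Otherwise $t>d_j$ for all $j$, so every summand of $F$ contributes to $F_t$. The nonzero blocks of $\varphi_t$ are general matrices of multiplication maps $S_{t-e}\to S_{t-d}$ with $e>d$. By Lemma~\ref{lem-symexpand} and Proposition~\ref{prop-block}, $\varphi_t$ has maximal rank. Moreover,
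\[
 \dim G_{t_0}\ge b\dim S_{t_0-D}\ge a\dim S_{t_0}\ge\dim F_{t_0}.
\]
So $M=\coker\varphi$ vanishes in degree $t_0$, and hence in all higher degrees. This proves (1).

Let $s$ be the largest integer with $\dim F_s>\dim G_s$. Then $\max_jd_j\le s<t_0$. By (1), $s$ is the top degree of $M$. Since $M$ is generated in degrees at most $\max_jd_j$, we have $M_t\ne0$ for $\max_jd_j\le t\le s$. In these degrees $\varphi_t$ is not surjective, so it is injective. In lower degrees $G_t=0$. Thus Lemma~\ref{lem-tor} applies.

Now assume $\operatorname{char}k=0$. There is no ghost term in a degree $j\le s$, because no $d_{j'}$ equals any $e_i$. For $1\le p\le n+1$, the map $(Z_p\otimes_SG)_s\to(Z_p\otimes_SF)_s$ is a general block matrix of multiplication maps $(Z_p)_{s-e}\to(Z_p)_{s-d}$, and every summand of $F$ contributes to its target. It has maximal rank by Lemma~\ref{lem-hookexpand} and Proposition~\ref{prop-block}. For $p>n+1$ its source and target are zero. We have imposed finitely many nonempty open conditions on $\varphi$, so a general $\varphi$ satisfies them all. By Lemma~\ref{lem-tor}(2), at most one group $\Tor_i(M,k)_{s+p}$ is nonzero for each $p\ge1$. This proves (2).
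\end{proof}

\begin{remark}
The proof gives the Betti numbers explicitly. For $p\geq 1$, let
\[
 \gamma_p=\dim(Z_p\otimes_SF)_s-\dim(Z_p\otimes_SG)_s .
\]
Then $\beta_{p,s+p}(M)=\max\{\gamma_p,0\}$ and $\beta_{p+1,s+p}(M)=\max\{-\gamma_p,0\}$. The only other nonzero Betti numbers count the generators of $F$ and the generators of $G$ of degree at most $s$.
\end{remark}

\begin{thebibliography}{EPSW02}

\bibitem[Ani86]{Anick}
D.~J.~Anick, \emph{Thin algebras of embedding dimension three}, J. Algebra \textbf{100} (1986), 235--259.

\bibitem[Arr10]{Arrondo}
E.~Arrondo, \emph{Schwarzenberger bundles of arbitrary rank on the projective space}, J. Lond. Math. Soc. (2) \textbf{82} (2010), 697--716.

\bibitem[Ati57]{Atiyah}
M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[BCV20]{BCV}
J.~B.~Baena, D.~Cabarcas, and J.~Verbel, \emph{On the complexity of solving generic over-determined bilinear systems}, arXiv:2006.09442.

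\bibitem[CHS25]{CHS}
I.~Coskun, J.~Huizenga, and G.~Smith, \emph{Stability and cohomology of kernel bundles on $\PP^n$}, Michigan Math. J. \textbf{75} (2025), 173--198.

\bibitem[CN26]{CN}
I.~Coskun and H.~Nuer, \emph{Ulrich bundles exist for sufficiently large multiples of any polarization}, preprint (2026).

\bibitem[Eis95]{Eisenbud}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics, vol.~150, Springer, New York, 1995.

\bibitem[EFW11]{EFW}
D.~Eisenbud, G.~Fl{\o}ystad, and J.~Weyman, \emph{The existence of equivariant pure free resolutions}, Ann. Inst. Fourier (Grenoble) \textbf{61} (2011), 905--926.

\bibitem[EPSW02]{EPSW}
D.~Eisenbud, S.~Popescu, F.-O.~Schreyer, and C.~Walter, \emph{Exterior algebra methods for the minimal resolution conjecture}, Duke Math. J. \textbf{112} (2002), 379--395.

\bibitem[ES09]{ES}
D.~Eisenbud and F.-O.~Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009), 859--888.

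\bibitem[EH92]{EH}
Ph.~Ellia and A.~Hirschowitz, \emph{Voie ouest I: g\'en\'eration de certains fibr\'es sur les espaces projectifs et application}, J. Algebraic Geom. \textbf{1} (1992), 531--547.

\bibitem[FSS11]{FSS}
J.-C.~Faug\`ere, M.~Safey El Din, and P.-J.~Spaenlehauer, \emph{Gr\"obner bases of bihomogeneous ideals generated by polynomials of bidegree $(1,1)$: algorithms and complexity}, J. Symbolic Comput. \textbf{46} (2011), 406--437.

\bibitem[Fr\"o85]{Froberg}
R.~Fr\"oberg, \emph{An inequality for Hilbert series of graded algebras}, Math. Scand. \textbf{56} (1985), 117--144.

\bibitem[HoL87]{HL}
M.~Hochster and D.~Laksov, \emph{The linear syzygies of generic forms}, Comm. Algebra \textbf{15} (1987), 227--239.

\bibitem[HuL10]{HuybrechtsLehn}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, Cambridge, 2010.

\bibitem[Kin94]{King}
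A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford Ser. (2) \textbf{45} (1994), 515--530.

\bibitem[Lor93]{Lorenzini}
A.~Lorenzini, \emph{The minimal resolution conjecture}, J. Algebra \textbf{156} (1993), 5--35.

\bibitem[Nen17]{Nenashev}
G.~Nenashev, \emph{A note on Fr\"oberg's conjecture for forms of equal degrees}, C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 272--276.

\bibitem[RR84]{RR}
S.~Ramanan and A.~Ramanathan, \emph{Some remarks on the instability flag}, Tohoku Math. J. (2) \textbf{36} (1984), 269--291.

\bibitem[Sch61]{Schwarzenberger}
R.~L.~E.~Schwarzenberger, \emph{Vector bundles on the projective plane}, Proc. London Math. Soc. (3) \textbf{11} (1961), 623--640.

\end{thebibliography}
\end{document}
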